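\documentclass{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}

\title{Large Galois orbits of non-homeomorphic surfaces:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Gonz\'alez-Diez, Jones and Torres-Teigell found the exact lengths of certain Galois orbits of Beauville surfaces with group $PGL_2(p)$, and showed that the fundamental group separates the members of each orbit. We give a short proof of their theorem which does not use the rigidity theory of Beauville surfaces.
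\end{abstract}

\section{Introduction}

A projective variety $X$ defined over $\Qbar$ has a conjugate $X^\sigma$ for each $\sigma\in\Gal\Qbar/\Q$, and one may ask how many different topological spaces occur among these conjugates. For a smooth curve there is only one. Serre~\cite{Ser64} showed that in higher dimensions conjugation can change the fundamental group, although it preserves the profinite completion of that group.

Beauville surfaces, introduced by Catanese~\cite{Cat}, are a rich source of such examples. Gonz\'alez-Diez and Torres-Teigell~\cite{GT} used those with group $PSL_2(p)$ to show that a Galois orbit can contain arbitrarily many homeomorphism types, and Gonz\'alez-Diez and Jaikin-Zapirain~\cite{GJ} later proved that the Galois action on Beauville surfaces is faithful (see also~\cite{BCG}). Exact orbit lengths were obtained by Gonz\'alez-Diez, Jones and Torres-Teigell in the following result~\cite[Theorem~2]{GJT}, where $\varphi$ is Euler's function.

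\begin{theorem}\label{thm:main}
Let $p\equiv 19$ mod~$(24)$ be prime. Let $k,l>10$ be divisors of $p-1$ and $p+1$ respectively, with $(p-1)/k$ and $(p+1)/l$ odd, and put $m={\rm lcm}(k,l)$. Then some orbit of $\Gal\Qbar/\Q$ consists of exactly $\varphi(m)/4$ Beauville surfaces with Beauville group $PGL_2(p)$, no two of which have isomorphic fundamental groups.
\end{theorem}

The proof in~\cite{GJT}, the only one known to us, classifies the two curves underlying each surface as abstract curves. It enumerates two families of generating triples separately, distinguishes the resulting curves by Singerman's results on maximal Fuchsian groups~\cite{Sin}, and finds their fields of definition with the help of a theorem of Wolfart~\cite{Wol}. It then separates the fundamental groups by quoting Catanese's rigidity theorem~\cite{Cat}, in the form~\cite[Theorem~4.1]{GT}.

We use the same surfaces, but need none of these three theorems. Each curve is kept together with its group action, so that the surfaces can be labelled by units mod~$(m)$ and the Galois group acts by multiplication on the labels. Two short calculations then do the work. The equation of one conic gives the existence, the generating property and the uniqueness of the triples in both families (Lemma~\ref{lem:triples}). A comparison of two distances in a regular tessellation (Lemma~\ref{lem:aut}) allows the label to be read from the fundamental group. Apart from standard facts about three-point coverings, the only substantial result we quote is Dickson's description of the subgroups of $PGL_2(p)$, on which~\cite{GJT} also relies.

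The individual ideas have earlier sources. The choice of group and of types is that of~\cite{GJT}. The study of triples through traces and quadratic forms goes back to Macbeath~\cite{Mac69}; see Clark and Voight~\cite{CV} for a general account of the resulting curves. Following multipliers under Galois conjugation is Streit's method~\cite{Str}, a form of the branch cycle argument, and is used in~\cite{GT,GJT}. Recognising the two surface groups by their centralisers is a standard device, found in the uniformisation approach to rigidity of Gonz\'alez-Diez and Torres-Teigell. Finally, Lemma~\ref{lem:aut} is a case of the classical theorem that automorphisms of cocompact Fuchsian groups are geometric~\cite{Mac67} (compare also~\cite{Kna}). Our point is that this case suffices, and can be proved in a few lines.

In \S2 and \S3 we collect what is needed about triangle groups and $PGL_2(p)$. The triples are treated in \S4, the surfaces and their fundamental groups in \S5, and the Galois action in \S6.

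\section{Beauville surfaces and triangle groups}

Throughout, $n\in\{3,4\}$ and $h>6$. We put $\zeta_h=\exp(2\pi i/h)$, and write $\sim$ for conjugacy in a group. The hyperbolic plane $\HH$ has a tessellation by regular $n$-gons, with $h$ of them at each vertex. Its orientation-preserving symmetries form the triangle group
\[\Delta(2,n,h)=\langle x,y,z\mid x^2=y^n=z^h=xyz=1\rangle<PSL_2(\R).\]
Here $x$, $y$ and $z$ are rotations through $\pi$, $2\pi/n$ and $2\pi/h$ about an edge midpoint, the centre and a vertex of one face.

Let $G$ be a finite group. A {\sl $G$-curve\/} is a smooth projective curve $X$ with a specified faithful action of $G$; isomorphisms of $G$-curves must commute with the action. We say that $X$ has {\sl type\/} $(2,n,h)$ if $X/G\cong\PP^1$ and the quotient map is branched just over $0,1,\infty$, with indices $2,n,h$. A {\sl triple\/} of type $(2,n,h)$ consists of elements $a,b,c\in G$ of these orders with $abc=1$.

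A generating triple defines an epimorphism $\rho:\Delta(2,n,h)\to G$, sending $x,y,z$ to $a,b,c$, whose kernel $M$ is a surface group of genus at least $2$. Then $X=\HH/M$ is a $G$-curve of type $(2,n,h)$. We use the following standard facts (see~\cite{GG,JW}).
\begin{description}
\item[\rm(a)] Every $G$-curve of this type arises from a generating triple, and conjugate triples give isomorphic $G$-curves.
\item[\rm(b)] The elements with a fixed point on $X$ are the conjugates of the powers of $a$, $b$ and $c$.
\item[\rm(c)] The curve $X$, the action of $G$ and the quotient map are defined over $\Qbar$.
\end{description}
An element fixing a point acts on the tangent line there by a scalar, its {\sl multiplier}. Since $z$ is a rotation through $2\pi/h$, the element $c$ has multiplier $\zeta_h$ at some point over $\infty$. Only points over $\infty$ have stabilisers of order at least $h$, they form one orbit, and an element of a stabiliser is determined by its multiplier. Hence:
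\begin{description}
\item[\rm(d)] An element $g\in G$ has multiplier $\zeta_h$ at some point of $X$ if and only if $g\sim c$.
\end{description}

A {\sl Beauville surface\/} with Beauville group $G$ is a quotient $S=(X\times Y)/G$ by a free diagonal action, where $X$ and $Y$ are $G$-curves of genus at least $2$ whose quotient maps are coverings of $\PP^1$ with three branch points. If $X$ and $Y$ come from epimorphisms $\rho_i:\Delta_i\to G$ of triangle groups, then $S$ has universal cover $\HH\times\HH$, with covering group
\begin{equation}\label{eq:pi1}
\pi_1S\cong\{(\gamma_1,\gamma_2)\in\Delta_1\times\Delta_2\mid\rho_1(\gamma_1)=\rho_2(\gamma_2)\}.
\end{equation}

\begin{lemma}\label{lem:aut}
Every automorphism $\alpha$ of $\Delta=\Delta(2,n,h)$ sends $z$ to a conjugate in $\Delta$ of $z$ or $z^{-1}$.
\end{lemma}

\noindent{\sl Proof.} The maximal finite subgroups of $\Delta$ are the stabilisers of the edge midpoints, face centres and vertices. Their orders $2$, $n$ and $h$ are distinct, so $\alpha$ preserves each of these three families. Thus $\alpha(x)$ is the half-turn about an edge midpoint, $\alpha(y)$ is a rotation about a face centre, and $\alpha(z)\sim z^j$ for some $j$ coprime to $h$. Since $n$ is $3$ or $4$, the angle of $\alpha(y)$ is $\pm2\pi/n$.

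A half-turn and a rotation through $2\theta$, with centres at distance $d$, are represented in suitable coordinates by
\[\begin{pmatrix}0&e^d\\-e^{-d}&0\end{pmatrix}\quad{\rm and}\quad
\begin{pmatrix}\cos\theta&\sin\theta\\-\sin\theta&\cos\theta\end{pmatrix},\]
whose product has trace $-2\sin\theta\cosh d$. For $x$ and $y$ this distance is the inradius $d_0$ of a face. For $\alpha(x)$ and $\alpha(y)$ it is some $d\ge d_0$, because no edge comes closer than $d_0$ to a face centre. The two products are $z^{-1}$ and $\alpha(z)^{-1}$, so
\[\Big|\cos\frac{\pi j}{h}\Big|=\sin\frac{\pi}{n}\,\cosh d\;\ge\;\sin\frac{\pi}{n}\,\cosh d_0=\cos\frac{\pi}{h}.\]
As $j\not\equiv0$, this forces $j\equiv\pm1$ mod~$(h)$. \hfill$\square$

\section{The group $PGL_2(p)$}

Now let $G=PGL_2(p)$, with $p>3$ prime. The elements with square determinant form the subgroup $G^+=PSL_2(p)$ of index $2$. If $g\in G$ is represented by a matrix $C$ whose eigenvalues have ratio $\lambda\in\F_{p^2}$, put
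\[\tau(g)=\frac{(\tr C)^2}{\det C}=\lambda+\lambda^{-1}+2.\]
If $\lambda\ne1$ then $g$ has the same order as $\lambda$. In particular, $g$ has order $2$, $3$, $4$ or $6$ if and only if $\tau(g)=0$, $1$, $2$ or $3$ respectively. We also need three classical facts (see~\cite[\S\S II.6--II.8]{Hup}).
\begin{description}
\item[\rm(i)] $G$ has cyclic subgroups $T_1$ and $T_2$ of orders $p-1$ and $p+1$, neither contained in $G^+$. Two elements of $T_i$ are conjugate in $G$ if and only if they are equal or mutually inverse.
\item[\rm(ii)] $G$ has trivial centre, and all its automorphisms are inner.
\item[\rm(iii)] (Dickson; see also~\cite[Propositions~15 and~16]{Ser72}.) A subgroup of $G$ which neither contains $G^+$ nor fixes a point of $\PP^1(\F_p)$ is cyclic, dihedral, or isomorphic to $A_4$, $S_4$ or $A_5$.
\end{description}
The statement about automorphisms is quickly checked. An automorphism permutes the Sylow $p$-subgroups, which correspond to the points of $\PP^1(\F_p)$, so it is conjugation by a permutation $f$ of this line. After composing with an element of $G$ we may assume that $f$ fixes $0$, $1$ and $\infty$. Then $f$ commutes with the unique translation taking $0$ to $1$, so $f$ is the identity.

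\section{The triples}

\begin{lemma}\label{lem:triples}
Let $c\in T_i\setminus G^+$ have order $h>6$, and let $n\in\{3,4\}$. Then $G$ has triples $(a,b,c)$ of type $(2,n,h)$ with this last entry. Each of them generates $G$, and they are all conjugate.
\end{lemma}

\noindent{\sl Proof.} The non-zero matrices $A$ of trace $0$, taken up to scalars, form a projective plane over $\F_p$, and the involutions $a\in G$ are its rational points with $\det A\ne0$. Let $C$ represent $c$. The element $b=(ca)^{-1}$ has order $n$ if and only if $\tau(ca)=n-2$, that is, if and only if $A$ lies on the conic
\begin{equation}\label{eq:conic}
(\tr CA)^2=(n-2)\det C\,\det A.
\end{equation}
To examine this conic we extend scalars to $\F_{p^2}$, change basis and rescale $C$, so that
\[C=\begin{pmatrix}\lambda&0\\0&1\end{pmatrix},\qquad A=\begin{pmatrix}u&v\\w&-u\end{pmatrix}.\]
Then $\tr CA=(\lambda-1)u$ and $(\lambda-1)^2/\lambda=\tau(c)-4$, so (\ref{eq:conic}) becomes
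\begin{equation}\label{eq:diag}
(\tau(c)+n-6)\,u^2+(n-2)\,vw=0.
\end{equation}
Both coefficients are non-zero, since $h>6$ gives $\tau(c)\ne2,3$.

{\it Existence.} The conic~(\ref{eq:conic}) is therefore smooth, and so has $p+1$ points over $\F_p$. On it, $\det A=0$ is equivalent to $u=0$ by~(\ref{eq:conic}), and this is equivalent to $vw=0$ by~(\ref{eq:diag}). At most two points satisfy these conditions. Hence there are between $p-1$ and $p+1$ triples, and each has $uvw\ne0$.

{\it Generation.} In these coordinates $c$ fixes just $0$ and $\infty$, while $a$ sends them to $-v/u$ and $u/w$, both outside $\{0,\infty\}$. So $K=\langle a,c\rangle$ has no fixed point. For the same reason $\langle c\rangle$ is not normal in $K$, so $K$ is neither cyclic nor dihedral. The groups $A_4$, $S_4$ and $A_5$ have no element of order $h$. Thus $K\ge G^+$ by~(iii), and $K=G$ since $c\notin G^+$.

{\it Uniqueness.} The group $T_i$ acts on our triples by conjugation. The action is free, because each triple generates $G$ and $G$ has trivial centre. Two orbits would contain at least $2(p-1)>p+1$ triples, so there is only one. \hfill$\square$

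\medskip

Combining this with (a) and (d) gives:

\begin{corollary}\label{cor:curve}
For such $c$ and $n$ there is, up to isomorphism, exactly one $G$-curve $X(n,c)$ of type $(2,n,h)$ on which $c$ has a fixed point with multiplier $\zeta_h$. \hfill$\square$
\end{corollary}

\section{The surfaces and their fundamental groups}

Let $p$, $k$, $l$ and $m$ be as in Theorem~\ref{thm:main}. Since $p\equiv3$ mod~$(8)$, we have $k\equiv2$ and $l\equiv0$ mod~$(4)$. Choose $c_1\in T_1$ of order $k$ and $c_2\in T_2$ of order $l$, and let $U=(\Z/m\Z)^*$. For each $r\in U$ the element $c_i^r$ is an odd power of a generator of $T_i$, so it lies outside $G^+$. We can therefore define
\[X_r=X(3,c_1^r),\qquad Y_r=X(4,c_2^r),\qquad S_r=(X_r\times Y_r)/G.\]

\begin{lemma}\label{lem:free}
Each $S_r$ is a Beauville surface.
\end{lemma}

\noindent{\sl Proof.} Let $(a_i,b_i,c_i^r)$, for $i=1,2$, be the two triples, and suppose that some $g\ne1$ has fixed points on both curves. The numbers $2,3,k$ divide $p-1$ and the numbers $2,4,l$ divide $p+1$, so by~(b) $g$ is an involution.

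Having a fixed point on $X_r$, it is conjugate to $a_1$ or $c_1^{rk/2}$. The element $b_1$ has odd order and so lies in $G^+$, which gives $a_1\notin G^+$. Also $c_1^{rk/2}\notin G^+$, since $k/2$ is odd. Thus $g\notin G^+$.

Having a fixed point on $Y_r$, it is conjugate to $a_2$, $b_2^2$ or $c_2^{rl/2}$. The last two are squares, so they lie in $G^+$. Since $\tau(b_2)=2$ is a non-square mod~$(p)$, we have $b_2\notin G^+$, which gives $a_2\in G^+$. Thus $g\in G^+$, a contradiction. \hfill$\square$

\begin{proposition}\label{prop:pi1}
For $r,s\in U$ the following are equivalent:
\begin{enumerate}
\item $r\equiv\pm s$ mod~$(k)$ and $r\equiv\pm s$ mod~$(l)$, with independent signs;
\item $S_r\cong S_s$;
\item $\pi_1S_r\cong\pi_1S_s$.
\end{enumerate}
\end{proposition}

\noindent{\sl Proof.} By~(i), condition~1 says that $c_i^r\sim c_i^s$ for $i=1,2$. In that case Corollary~\ref{cor:curve} gives isomorphisms of $G$-curves $X_r\cong X_s$ and $Y_r\cong Y_s$, and condition~2 follows. Clearly 2 implies 3.

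Now let $\Gamma,\Gamma'\le\Delta_1\times\Delta_2$ be the groups~(\ref{eq:pi1}) for $S_r$ and $S_s$, where $\Delta_1=\Delta(2,3,k)$ and $\Delta_2=\Delta(2,4,l)$, and let $\Phi:\Gamma\to\Gamma'$ be an isomorphism. Write $\rho_i,\rho_i'$ for the defining epimorphisms and $M_i,M_i'$ for their kernels. We identify $M_1$ and $M_2$ with the subgroups $M_1\times1$ and $1\times M_2$ of $\Gamma$, so that the projections give
\[\Gamma/M_2\cong\Delta_1\quad{\rm and}\quad\Gamma/M_1\cong\Delta_2,\]
and likewise for $\Gamma'$.

Non-identity elements of $PSL_2(\R)$ have abelian centralisers, and hence so do the elements of $\Gamma$ with both coordinates non-trivial. On the other hand, the non-abelian groups $M_1$ and $M_2$ centralise each other. So $M_1\cup M_2$ is the set of elements of $\Gamma$ with non-abelian centraliser, and $\Phi$ maps it onto $M_1'\cup M_2'$. No group is a union of two proper subgroups, so $\Phi$ maps the pair $\{M_1,M_2\}$ to $\{M_1',M_2'\}$. It cannot exchange the subscripts, because $\Delta_2$ has an element of order $4$ and $\Delta_1$ does not.

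Thus $\Phi$ induces automorphisms $\alpha_i$ of $\Delta_i$ with $\alpha_i(M_i)=M_i'$. Consequently $\rho_i'\alpha_i$ and $\rho_i$ differ by an automorphism of $G$, which is inner by~(ii). Evaluating at the generator $z$ of $\Delta_i$ and using Lemma~\ref{lem:aut}, we obtain
\[c_i^r=\rho_i(z)\sim\rho_i'(\alpha_i(z))\sim\rho_i'(z)^{\pm1}=c_i^{\pm s}\qquad(i=1,2),\]
which gives condition~1. \hfill$\square$

\section{The Galois orbits}

By~(c), the surfaces $S_r$ are defined over $\Qbar$. Given $\sigma\in\Gal\Qbar/\Q$, define $t\in U$ by $\sigma(\zeta_m^t)=\zeta_m$. If each $g\in G$ is made to act on $X_r^\sigma$ as $g^\sigma$, then $X_r^\sigma$ is again a $G$-curve of type $(2,3,k)$.

Let $P\in X_r$ be a point at which $c_1^r$ has multiplier $\zeta_k$; it lies over $\infty$, so it is defined over $\Qbar$. The multiplier is the value at $P$ of the rational function $(\xi\circ c_1^r)/\xi$, where $\xi\in\Qbar(X_r)$ is a local parameter. Applying $\sigma$, we see that $c_1^r$ has multiplier $\sigma(\zeta_k)$ at $P^\sigma$, and so $c_1^{rt}$ has multiplier $\sigma(\zeta_k)^t=\zeta_k$ there. Corollary~\ref{cor:curve} now gives an isomorphism of $G$-curves $X_r^\sigma\cong X_{rt}$. The same reasoning gives $Y_r^\sigma\cong Y_{rt}$, and therefore
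\[S_r^\sigma\cong(X_r^\sigma\times Y_r^\sigma)/G\cong S_{rt}.\]
Every $t\in U$ arises from some $\sigma$, so the surfaces $S_r$ form a single Galois orbit.

Finally, $p\equiv1$ mod~$(k)$ and $p\equiv-1$ mod~$(l)$. Hence $V=\{\pm1,\pm p\}$ is a subgroup of $U$ of order $4$, whose elements realise the four choices of sign in Proposition~\ref{prop:pi1}. Condition~1 of that proposition thus reads $rV=sV$, and we have the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}
The Beauville surfaces $S_r$, for $r\in(\Z/m\Z)^*$, form one orbit of $\Gal\Qbar/\Q$. If $s\equiv\pm r$ or $\pm pr$ mod~$(m)$ then $S_r\cong S_s$, and otherwise $\pi_1S_r\not\cong\pi_1S_s$. The orbit therefore consists of exactly $\varphi(m)/4$ isomorphism classes of surfaces, with mutually non-isomorphic fundamental groups. \hfill$\square$
\end{theorem}

This also recovers the field of moduli found in~\cite{GJT}. Indeed $S_r^\sigma\cong S_r$ if and only if $t\in V$, so that field is the subfield $\Q(\zeta_k+\zeta_k^{-1},\,\zeta_l+\zeta_l^{-1})$ of $\Q(\zeta_m)$ fixed by $V$.

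\begin{thebibliography}{99}

\bibitem{BCG} I.~Bauer, F.~Catanese and F.~Grunewald, Faithful actions of the absolute Galois group on connected components of moduli spaces, {\it Invent. Math.} 199 (2015), 859--888.

\bibitem{Cat} F.~Catanese, Fibred surfaces, varieties isogenous to a product and related moduli spaces, {\it Amer. J. Math.} 122 (2000), 1--44.

\bibitem{CV} P.~L.~Clark and J.~Voight, Algebraic curves uniformized by congruence subgroups of triangle groups, arXiv:1506.01371.

\bibitem{GG} E.~Girondo and G.~Gonz\'alez-Diez, {\it Introduction to Compact Riemann Surfaces and Dessins d'Enfants}, Cambridge University Press, 2012.

\bibitem{GJ} G.~Gonz\'alez-Diez and A.~Jaikin-Zapirain, The absolute Galois group acts faithfully on regular dessins and on Beauville surfaces, {\it Proc. London Math. Soc.} 111 (2015), 775--796.

\bibitem{GJT} G.~Gonz\'alez-Diez, G.~A.~Jones and D.~Torres-Teigell, Arbitrarily large Galois orbits of non-homeomorphic surfaces, arXiv:1110.4930.

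\bibitem{GT} G.~Gonz\'alez-Diez and D.~Torres-Teigell, Non-homeomorphic Galois conjugate Beauville structures on $PSL(2,p)$, {\it Adv. Math.} 229 (2012), 3096--3122.

\bibitem{Hup} B.~Huppert, {\it Endliche Gruppen I}, Springer, 1967.

\bibitem{JW} G.~A.~Jones and J.~Wolfart, {\it Dessins d'Enfants on Riemann Surfaces}, Springer, 2016.

\bibitem{Kna} A.~W.~Knapp, Doubly generated Fuchsian groups, {\it Michigan Math. J.} 15 (1968), 289--304.

\bibitem{Mac67} A.~M.~Macbeath, The classification of non-euclidean plane crystallographic groups, {\it Canad. J. Math.} 19 (1967), 1192--1205.

\bibitem{Mac69} A.~M.~Macbeath, Generators of the linear fractional groups, in {\it Number Theory}, Proc. Sympos. Pure Math. 12, Amer. Math. Soc., 1969, 14--32.

\bibitem{Ser64} J.-P.~Serre, Exemples de vari\'et\'es projectives conjugu\'ees non hom\'eomorphes, {\it C. R. Acad. Sci. Paris} 258 (1964), 4194--4196.

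\bibitem{Ser72} J.-P.~Serre, Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques, {\it Invent. Math.} 15 (1972), 259--331.

\bibitem{Sin} D.~Singerman, Finitely maximal Fuchsian groups, {\it J. London Math. Soc.} (2) 6 (1972), 29--38.

\bibitem{Str} M.~Streit, Field of definition and Galois orbits for the Macbeath--Hurwitz curves, {\it Arch. Math.} 74 (2000), 342--349.

\bibitem{Wol} J.~Wolfart, $ABC$ for polynomials, dessins d'enfants and uniformization --- a survey, in {\it Elementare und analytische Zahlentheorie}, Steiner, Stuttgart, 2006, 313--345.

\end{thebibliography}

\end{document}
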